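\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Q}{\mathbb Q}

\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\usepackage{hyperref}
\begin{document}

\title{Rational lines on cubic hypersurfaces via Meyer's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brandes, Dietmann and Leep that a cubic form in at least $35$ variables over a number field $K$ vanishes on a $K$-rational projective line, with $33$ variables sufficing for imaginary quadratic $K$ and $31$ for $K=\Q$. Their prime-by-prime analysis of quadratic forms is replaced by a reduction from five variables to three, which needs only Meyer's theorem and the multiplicativity of the quaternion norm.
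\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Birch \cite{Birch}, a form of odd degree over a number field vanishes on a rational linear space of any prescribed dimension once it has enough variables. How many variables are really needed is unknown even for lines on cubic hypersurfaces. Wooley \cite[Theorem~2(b)]{W} showed that $37$ suffice over every number field, and Brandes and Dietmann \cite{BD} that $31$ suffice for non-singular forms over $\Q$. Brandes, Dietmann and Leep \cite{BDL} then lowered the first bound to $35$ and removed the non-singularity hypothesis from the second. Building on their work, Browning, Chan and Rome \cite{BCR} have recently reached $23$ variables for non-singular forms over any number field. The purpose of this note is to give a simpler proof of the results of \cite{BDL} on lines, with singular forms included.

For a number field $L$, let $\gamma_L$ be the smallest integer such that all cubic forms over $L$ in $\gamma_L$ or more variables have a non-trivial zero over $L$. We call an extension $L \mid K$ of number fields \emph{non-real} if $L$ has no real embedding, and we put
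\[
	\delta_K=\sup\{\gamma_L : L \mid K \text{ is a non-real quadratic extension}\}.
\]
Pleasants \cite{P} proved that $\gamma_L \le 16$ for every number field $L$, and Bernert and Hochfilzer \cite[Theorem~1.1]{BH} proved that $\gamma_L \le 14$ for every imaginary quadratic field $L$. In particular, $\delta_K \le 16$ and $\delta_\Q \le 14$. (Bonolis, Browning, Glas and Wang \cite{BBGW} have since shown that $\gamma_\Q=10$, but we make no use of this.) The two results to be proved are Theorems~1 and~2 of \cite{BDL}.

\begin{theorem}[Brandes, Dietmann and Leep]\label{thm:delta}
Over a number field $K$, every cubic form in $n \ge 2\delta_K+3$ variables vanishes on a $K$-rational projective line.
\end{theorem}

\begin{theorem}[Brandes, Dietmann and Leep]\label{thm:main}
A cubic form in $n$ variables over a number field $K$ vanishes on a $K$-rational projective line in each of the following cases:
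\begin{itemize}
	\item[(a)] $K$ is arbitrary and $n \ge 35$;
	\item[(b)] $K$ is imaginary quadratic and $n \ge 33$;
	\item[(c)] $K=\Q$ and $n \ge 31$.
\end{itemize}
\end{theorem}

As in \cite{BDL}, the framework is that of Wooley \cite{W}. The lines through a rational point of the hypersurface are described by a linear, a quadratic and a cubic equation. One finds a large linear space of zeros of the quadratic form over a non-real quadratic extension $L \mid K$, solves the cubic equation on that space, and descends from $L$ to $K$.

Over any fixed non-real $L$, Meyer's theorem on forms in five variables splits hyperbolic planes off a non-singular form of odd dimension until three variables remain. To save two variables over Wooley's bound, this ternary remainder must be made isotropic as well. The difficulty is that $L$ has to be chosen to suit the remainder, while the remainder appears only after $L$ has been chosen. We resolve this by writing down in advance a remainder that is defined over $K$ and serves for all $L$ at once.

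\begin{theorem}\label{thm:quad}
Let $k \ge 1$, and let $Q$ be a possibly singular quadratic form in $2k+1$ variables over a number field $K$.
\begin{itemize}
	\item[(i)] There are isotropic binary forms $B_1,\dots,B_{k-1}$ over $K$ and a ternary form $T$ over $K$ such that
	\[
		Q \cong_L B_1 \perp \dots \perp B_{k-1} \perp T
	\]
	for every non-real extension $L \mid K$.
	\item[(ii)] For some non-real quadratic extension $L \mid K$, the form $Q$ vanishes on a $k$-dimensional subspace of $L^{2k+1}$.
\end{itemize}
\end{theorem}

Part (ii) is \cite[Theorem~3]{BDL}. It is the key step of that paper, and is also an input to \cite{BCR}. The proof in \cite{BDL} treats the good primes by Chevalley's theorem and Hensel's lemma, makes $L$ ramify at all bad primes by weak approximation, applies the structure theory of $\mathfrak p$-adic quadratic forms at those primes, and concludes with a local-to-global principle for linear spaces. None of these steps occurs below. Our only arithmetic input on quadratic forms is Meyer's theorem, which already underlies the bound $37$. That theorem is of course usually proved by local methods. The point is that the saving of two variables follows from it by a few lines of algebra.

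The algebra itself is classical. In the language of Knebusch \cite{Kn}, Lemma~\ref{lem:five} below rests on the fact that a non-singular form in five variables over a number field is a Pfister neighbour, and the ternary form in that lemma is the negative of its complementary form. This fact belongs to the theory of linked fields of Elman and Lam (see \cite{EL} and \cite[Chapter~X, \S4]{Lam}). We need none of that theory and prove the lemma directly. What we add is the observation that it allows the choice of $L$ to be postponed until only one ternary form is left.

\section{Notation and preliminaries}

Dimensions of linear spaces are vector space dimensions, so a projective line is a subspace of dimension two. For a subspace $U \subseteq K^n$ and an extension $L \mid K$, we write $U_L$ for the $L$-span of $U$ in $L^n$. A non-real extension is allowed to be trivial when $K$ itself has no real embedding.

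The diagonal form $c_1X_1^2+\dots+c_mX_m^2$ is denoted by $\langle c_1,\dots,c_m\rangle$, the orthogonal sum by $\perp$, and equivalence under an invertible linear substitution over $L$ by $\cong_L$. A quadratic form is \emph{isotropic} if it has a non-trivial zero, so singular forms count as isotropic. We use three facts of linear algebra (see \cite[Chapter~I]{Lam}): every quadratic form can be diagonalised; any non-zero value of the form can be taken as the first diagonal entry; and a non-singular isotropic form represents every element of the field.

Meyer's theorem, extended to number fields by Hasse, states that \emph{a non-singular quadratic form in at least five variables over a number field is isotropic if it is indefinite under every real embedding} (see \cite[63:19 and 66:1]{OM}). We apply it in the following shape.

\begin{lemma}\label{lem:meyer}
Let $q$ be a non-singular quadratic form in at least four variables over a number field. If there is no real embedding under which $q$ is negative definite, then $q$ represents $1$.
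\end{lemma}

\begin{proof}
Meyer's theorem applies to $q \perp \langle -1\rangle$ and gives a non-trivial solution of $q(\mathbf z)=t^2$. If $t \ne 0$, then $q(\mathbf z/t)=1$. If $t=0$, then $q$ is isotropic and so represents every element.
\end{proof}

We call a quadratic form in an odd number $m$ of variables \emph{normalised} if its determinant is a non-zero square. A normalised form is not negative definite under any real embedding, because a product of $m$ negative numbers is negative. If $q$ has $m$ variables and determinant $D \ne 0$, then $Dq$ has determinant $D^{m+1}$ and is therefore normalised.

\section{Quadratic forms under non-real field extensions}

Throughout this section $K$ is a number field. The first lemma reduces five variables to three without committing us to a particular extension.

\begin{lemma}\label{lem:five}
Let $q$ be a quadratic form in five variables over $K$. There are an isotropic binary form $B$ over $K$ and a ternary form $T$ over $K$ such that $q \cong_L B \perp T$ for every non-real extension $L \mid K$.
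\end{lemma}

\begin{proof}
If $q$ is singular, then $q \cong_K \langle 0,a_2\rangle \perp \langle a_3,a_4,a_5\rangle$, which is of the required shape. Otherwise we may assume that $q$ is normalised, since the assertion is unaffected by scaling. By Lemma~\ref{lem:meyer}, the form $q$ represents $1$ over $K$. Hence $q \cong_K \langle 1,a,ab,ac,e\rangle$ for some $a,b,c,e \in K^\times$, and as the determinant is a square we may take $e=abc$. Thus
\[
	q \cong_K \langle 1\rangle \perp aN, \qquad \text{where } N=\langle 1,b,c,bc\rangle.
\]

Now let $L \mid K$ be any non-real extension. Identify $L^4$ with the quaternion algebra over $L$ with basis $1,i,j,ij$, where $i^2=-b$, $j^2=-c$ and $ij=-ji$. Its norm form is $N$, so $N(\mathbf z\mathbf X)=N(\mathbf z)N(\mathbf X)$. Since $L$ has no real embedding, Lemma~\ref{lem:meyer} provides $\mathbf z \in L^4$ with $-aN(\mathbf z)=1$. This quaternion has non-zero norm, so the linear substitution $\mathbf X \mapsto \mathbf z\mathbf X$ is invertible, and it satisfies $aN(\mathbf z\mathbf X)=-N(\mathbf X)$. Therefore
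\[
	q \cong_L \langle 1\rangle \perp (-N) = \langle 1,-1\rangle \perp \langle -b,-c,-bc\rangle.
\]
The two forms on the right are defined over $K$ and do not depend on $L$.
\end{proof}

The second lemma chooses the extension.

\begin{lemma}\label{lem:three}
Every ternary quadratic form $T$ over $K$ is isotropic over some non-real quadratic extension of $K$.
\end{lemma}

\begin{proof}
It suffices to find $d \in K^\times$, positive under every real embedding of $K$, such that $T$ is isotropic over $K(\sqrt{-d})$. Indeed, this field has no real embedding, and if it equals $K$ then any quadratic extension of $K$ will do.

For singular $T$ take $d=1$. Otherwise we may scale $T$ to be normalised. If $K$ has a real embedding, then Lemma~\ref{lem:meyer} applied to $T \perp \langle -1\rangle$ shows that $T$ takes a value $d=1+u^2$ with $u \in K$. If $K$ has none, let $d$ be any non-zero value of $T$. In both cases $d$ is non-zero and positive under every real embedding. As $\det T$ is a square, we have $T \cong_K \langle d,e,de\rangle$ for some $e \in K^\times$, and this form vanishes at $(0,\sqrt{-d},1)$.
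\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
We prove (i) by induction on $k$, taking $T=Q$ when $k=1$. For $k \ge 2$, diagonalise to write $Q \cong_K q \perp R$ with $q$ in five variables. Lemma~\ref{lem:five} gives an isotropic binary form $B_1$ and a ternary form $T_1$, both over $K$, such that $Q \cong_L B_1 \perp T_1 \perp R$ for every non-real $L \mid K$. The form $T_1 \perp R$ is defined over $K$ and has $2k-1$ variables, so the induction hypothesis applies to it and yields (i).

For (ii), use Lemma~\ref{lem:three} to choose a non-real quadratic extension $L$ over which the form $T$ in (i) is isotropic. Each of the $k$ orthogonal summands $B_1,\dots,B_{k-1},T$ then has a non-trivial zero over $L$. These zeros span a $k$-dimensional space on which $Q$ vanishes.
\end{proof}

\section{Proof of the main result}

The rest of the argument follows \cite{W} and \cite{BDL}. The descent step is \cite[Lemma~2.2]{W} in the case of lines, and goes back to an observation of Lewis (see \cite[\S2]{BH}). We include a proof for completeness.

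\begin{lemma}\label{lem:descent}
Let $C$ be a cubic form in $n$ variables over a number field $K$, and let $L \mid K$ be a quadratic extension. Suppose that $C$ vanishes on $U_L+L\mathbf y$, where $U \subseteq K^n$ is a subspace of dimension $m \ge 0$ and $\mathbf y \in L^n \setminus U_L$. Then $C$ vanishes on a subspace of $K^n$ of dimension $m+1$.
\end{lemma}

\begin{proof}
Write $L=K(\sqrt e)$ and $\mathbf y=\mathbf u+\sqrt e\,\mathbf v$ with $\mathbf u,\mathbf v \in K^n$, and put $W=U+K\mathbf u+K\mathbf v$. Since $W_L$ contains $U_L+L\mathbf y$, the dimension of $W$ is $m+1$ or $m+2$. In the first case $W_L=U_L+L\mathbf y$, so $C$ vanishes on $W$.

In the second case, let $\mathbf x_1,\dots,\mathbf x_m$ be a basis of $U$. The restriction of $C$ to $W$ is the form
\[
	F(t_1,\dots,t_m,r,s)=C(t_1\mathbf x_1+\dots+t_m\mathbf x_m+r\mathbf u+s\mathbf v),
\]
which has coefficients in $K$ and vanishes on the hyperplane $s=\sqrt e\,r$. It is therefore divisible by $s-\sqrt e\,r$ and by the conjugate $s+\sqrt e\,r$. Hence $F=(s^2-er^2)\ell$ with a linear form $\ell$, possibly zero, which is fixed by conjugation and so is defined over $K$. The kernel of $\ell$ in $W$ has dimension at least $m+1$, and $C$ vanishes on it.
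\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Put $k=\delta_K$, and let $C$ be a cubic form over $K$ in $n \ge 2k+3$ variables. Since $n \ge \delta_K$, it has a non-trivial zero over any non-real quadratic extension of $K$. Lemma~\ref{lem:descent} with $U=\{\mathbf 0\}$ then gives a non-zero $\mathbf x \in K^n$ with $C(\mathbf x)=0$. Expanding in powers of $t$, we have
\begin{equation}\label{eq:expand}
	C(t\mathbf x+\mathbf Y)=t^2\Lambda(\mathbf Y)+tQ(\mathbf Y)+C(\mathbf Y)
\end{equation}
with a linear form $\Lambda$ and a quadratic form $Q$ over $K$. The kernel of $\Lambda$ meets a hyperplane of $K^n$ not containing $\mathbf x$ in a space of dimension at least $n-2$. Inside this intersection choose a subspace $H$ of dimension $2k+1$.

By Theorem~\ref{thm:quad}(ii), there are a non-real quadratic extension $L \mid K$ and a $k$-dimensional subspace $V \subseteq H_L$ on which $Q$ vanishes. As $k \ge \gamma_L$, some non-zero $\mathbf y \in V$ satisfies $C(\mathbf y)=0$. By \eqref{eq:expand}, the form $C$ vanishes on $L\mathbf x+L\mathbf y$, and $\mathbf y \notin L\mathbf x$ because $\mathbf x \notin H_L$. Lemma~\ref{lem:descent} with $U=K\mathbf x$ now gives the required $K$-rational line.
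\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\delta_K \le 16$ and $\delta_\Q \le 14$, cases (a) and (c) are contained in Theorem~\ref{thm:delta}.

In case (b) we have $\gamma_K \le 14$, so the given cubic form $C$ has a non-trivial zero $\mathbf x \in K^n$. Define $\Lambda$, $Q$ and $H$ as above, this time with $\dim H=31 \le n-2$. The field $K$ has no real embedding, so Theorem~\ref{thm:quad}(i) applies with $k=15$ and $L=K$. Taking a non-trivial zero of each of the $14$ binary summands, we obtain a $14$-dimensional subspace of $H$ on which $Q$ vanishes. This subspace contains a non-trivial zero $\mathbf y$ of $C$. By \eqref{eq:expand}, the form $C$ vanishes on the two-dimensional space $K\mathbf x+K\mathbf y$.
\end{proof}

\end{document}
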